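\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Dt}{\widetilde{\mathbb D}}
\newcommand{\Drig}{\mathbb D^\dagger_{\mathrm{rig}}}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hf}{H^1_{\mathrm f}}
\newcommand{\Ht}{\widetilde H^1_{\mathrm f}}
\newcommand{\xf}{x_{\mathrm f}}
\newcommand{\cy}{\langle\chi\rangle}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\bPsi}{\boldsymbol\Psi}
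\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title[A short proof of an exceptional zero formula]
{A short proof of the exceptional zero formula for the second derivative
of a semistable $p$-adic $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benois and B\"uy\"ukboduk expressed the second derivative of the $p$-adic
$L$-function of a newform, at an exceptional central zero, as a $2\times2$
determinant of $p$-adic heights. We give a short proof of this formula and of
its two-variable extension. The matrix of heights is a product of two matrices,
whose determinants are the period and the leading term of the $L$-function.
The derivative of Perrin-Riou's logarithm is obtained from its linearity and its
interpolation property alone. We also recover the application to Perrin-Riou's
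conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. The purpose of this article is to simplify the proof of
the $p$-adic Birch and Swinnerton-Dyer formulae of Benois and B\"uy\"ukboduk
\cite{BB}. These extend to all even weights the results of B\"uy\"ukboduk
\cite{Buy} and Venerucci \cite{Ven} on elliptic curves with split multiplicative
reduction.

We first describe the setting. Let $f=\sum a_nq^n$ be a newform of weight $k=2m$
on $\Gamma_0(Np)$, with $p\nmid N$ and $a_p=p^{m-1}$. Let $V$ be the self-dual
twist of its Galois representation, with coefficients in a finite extension $E$
of $\QQ_p$, and let $S$ be the set of primes dividing $Np$. Choose a basis
$e_\alpha$ of the line $\DD_{\mathrm{st}}(V)^{\varphi=1/p}$. This line determines
a triangulation
\[
0\to\DD\to\Drig(V)\to\Dt\to0
\]
and an extended Selmer group $\Ht(V)$. The latter is an extension of the
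Bloch--Kato Selmer group $\Hf(\QQ,V)$ by a line. The line has a distinguished
generator $q$, which plays the role of the Tate period and is written
$\partial_0(d_{\widetilde\delta})$ in \cite{BB}.

Every $y\in\Ht(V)$ has a local component $y^+\in H^1(\DD)$. Pairing with the
standard basis $\Psi_1,\Psi_2$ of $H^1(\Dt)$ gives two coordinates
$\lambda_j(y)=\langle\Psi_j,y^+\rangle$. The \emph{canonical lift} $\xf$ of
$x\in\Hf(\QQ,V)$ is the unique lift with $\lambda_1(\xf)=0$. The number
$\lambda_2(\xf)$ is written $\langle\Psi_2,\res_p(x)\rangle$ in \cite{BB}. All
these objects are defined in Section~\ref{sec:selmer}. For a pairing $h$ on
$\Ht(V)$, put
\[
c_k=\frac{1-1/p}{\Gamma(k/2)},\qquad
\Omega(x)=c_k\,\lambda_1(q)\,\lambda_2(\xf),\qquad
\Reg_h(x)=\det\begin{pmatrix}h(q,q)&h(q,\xf)\\ h(\xf,q)&h(\xf,\xf)\end{pmatrix}.
\]

Let $\mathfrak h_p$ be the cyclotomic height pairing on $\Ht(V)$ and
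$L_{p,\alpha}(f,\omega^{k/2},s)$ the $p$-adic $L$-function of $f$. Let $z^\BK$ be
the Beilinson--Kato class, $b_f^*$ Kato's basis of
$\mathrm{Fil}^0\DD_{\mathrm{st}}(V)$, and $[\,,\,]$ the duality on
$\DD_{\mathrm{st}}(V)$. The main result is \cite[Theorem A]{BB}.

\begin{thmA}
Suppose that $L(f,k/2)=0$, so that $z^\BK\in\Hf(\QQ,V)$. Then
\[
\frac{\Omega(z^\BK)\,[e_\alpha,b_f^*]}{2}\cdot
\frac{d^2}{ds^2}L_{p,\alpha}(f,\omega^{k/2},s)\Big|_{s=k/2}
=\Reg_{\mathfrak h_p}(z^\BK).
\]
\end{thmA}

Now let $\mathbf f$ be a Coleman family through $f$, with weight variable
$\kappa$, and let $\overline V_{\mathbf f}$ be the cyclotomic deformation of its
Galois representation. Put $\mathfrak I=(\kappa-k,s)\subset E[[\kappa-k,s]]$.
There is a two-variable height pairing $\mathbb H_{\mathbf f}$ on $\Ht(V)$ with
values in $\mathfrak I/\mathfrak I^2$. Perrin-Riou's logarithm attaches a function
$L_p(\mathfrak X,\kappa,s)$ to each
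$\mathfrak X\in H^1(G_{\QQ,S},\overline V_{\mathbf f})$. The two-variable formula
is \cite[Theorem C]{BB}.

\begin{thmB}
If $\mathfrak X\in H^1(G_{\QQ,S},\overline V_{\mathbf f})$ specializes to
$x\in\Hf(\QQ,V)$, then
\[
\Omega(x)\,L_p(\mathfrak X,\kappa,s)\equiv\Reg_{\mathbb H_{\mathbf f}}(x)
\pmod{\mathfrak I^3}.
\]
\end{thmB}

On the central line one may cancel a factor $\lambda_2(\xf)$, even when it is
zero. This combines the last two statements of \cite[\S6]{BB}.

\begin{thmC}
In the situation of Theorem B,
\[
c_k\,\lambda_1(q)\,L_p\Bigl(\mathfrak X,\kappa,\frac{\kappa-k}2\Bigr)\equiv
\lambda_2(\xf)\Bigl(\frac{\kappa-k}2\Bigr)^2\pmod{(\kappa-k)^3}.
\]
\end{thmC}

As in \cite{BB}, a theorem of Seveso then gives the following case of
Perrin-Riou's conjecture, which is \cite[Theorem D]{BB}. Write
$\mathrm{AJ}_f=\log\Phi^{\mathrm{AJ}}(y^\epsilon)|_{f^{\mathrm{rig}}}$ for the
$f$-part of the $p$-adic Abel--Jacobi image of Seveso's Heegner cycle, with
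$\epsilon$ the trivial character.

\begin{corD}
If $L(f,s)$ vanishes to odd order at $s=k/2$ and $\mathrm{AJ}_f\neq0$, then
$\res_p(z^\BK)\neq0$.
\end{corD}

Theorems A and B are two cases of one statement about infinitesimal deformations
of $(V,\DD)$, Theorem~\ref{thm:main}. Its proof has two ingredients.

The first is local. A deformation of $\DD$ has two parameters: a cyclotomic one
$s$, and an unramified one $a$, which is the vanishing Euler factor. When these
are independent variables, lifts of $\Psi_1,\Psi_2$ satisfy a relation with
leading term $a\Psi_1-s\Psi_2$. To first order, every linear form therefore takes
values proportional to $(s,a)$ on these lifts. For Perrin-Riou's logarithm, the
interpolation formula gives the constant of proportionality.

The second is a Rubin-style formula. We lift classes to the \emph{dual}
deformation, which is where the logarithm is defined. A single use of the Leibniz
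rule then computes all four heights and gives the factorization
\[
\begin{pmatrix}h(q,q)&h(q,\xf)\\ h(\xf,q)&h(\xf,\xf)\end{pmatrix}
=-\begin{pmatrix}\lambda_1(q)&\lambda_2(q)\\0&\lambda_2(\xf)\end{pmatrix}
\begin{pmatrix}a&\xi_1\\-s&\xi_2\end{pmatrix}.
\]
By the first ingredient, the last determinant is $c_k$ times the leading term of
the $L$-function.

The closest earlier works are \cite{Ven} and \cite{BB}. The proof in \cite{BB}
finds the derivative of the logarithm in each direction separately and then
compares three Taylor coefficients. It uses the explicit calculation of
\cite[Proposition 1.3.7]{Ben14}, Stevens's formula for the
$\mathcal L$-invariant, generalized Cassels--Tate pairings, the symmetry and the
functional equation of the heights, and three Rubin-style formulae for normalized
derivatives. Here all of these are replaced by Propositions~\ref{prop:log}
and~\ref{prop:rubin}, which are proved in full.

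Several ideas are borrowed. Proposition~\ref{prop:rubin} is a variant of Rubin's
formula \cite{Rub} in the cochain form due to Nekov\'a\v r
\cite[Proposition 11.3.15]{Nek}. The formula of Proposition~\ref{prop:log} goes
back to Kato, Kurihara and Tsuji in the cyclotomic direction (see
\cite{Kob,Ben14}), and to \cite[Theorem 3.1]{Ven} and \cite[\S5.2]{BB} in two
variables. Differentiating the Euler factor in an auxiliary direction is the idea
of Greenberg and Stevens \cite{GS}. Nakamura \cite{Nak17}, following Kato, studies
the logarithm over the space of all characters. Determinantal treatments of
leading terms appear in \cite{BKS,Sano}. The contribution of this article is the
proof of Proposition~\ref{prop:log} by linearity, together with the factorization
above.

\section{Selmer complexes and $p$-adic heights}\label{sec:selmer}

This section contains only definitions and standard facts.

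\subsection{Cohomology of $(\varphi,\Gamma)$-modules}
Write $\Gamma=\mathrm{Gal}(\QQ_p(\mu_{p^\infty})/\QQ_p)=\Delta\times\Gamma_0$ with
$\Delta$ finite, and fix a generator $\gamma$ of $\Gamma_0\cong\ZZ_p$. Let $\chi$
be the cyclotomic character and $\cy$ its projection to $1+p\ZZ_p$. Let $\RR_R$ be
the Robba ring with coefficients in a finite $E$-algebra $R$. The cohomology of a
$(\varphi,\Gamma)$-module $M$ over $\RR_R$ is that of the complex
\[
C^\bullet(M)=[M^\Delta\to M^\Delta\oplus M^\Delta\to M^\Delta],
\]
with $du=((\varphi-1)u,(\gamma-1)u)$ and $d(u,v)=(\gamma-1)u-(\varphi-1)v$. Cup
product and the local invariant $\inv_p$ give the $R$-bilinear Tate pairing
\[
\langle\,,\,\rangle:H^1(M^*(\chi))\times H^1(M)\to R .
\]
It commutes with change of $R$ and is perfect for $R=E$ \cite{Liu08}.

We identify $V$ with $V^*(1)$ by its alternating form. Then
$\DD\cong\RR_E(|x|x^m)$ is its own orthogonal complement, and
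$\Dt=\DD^*(\chi)\cong\RR_E(x^{1-m})$. The cohomology of these modules is well
known (\cite{Col08}, \cite[\S1.5]{Ben11}; see \cite[\S\S1.2.4--1.2.5]{Ben14}):
\begin{itemize}
\item $H^0(\Dt)$ is a line $E\theta$, and $H^2(\Dt)=0$;
\item $H^1(\Dt)$ has the basis $\Psi_1=[(-\theta,0)]$,
$\Psi_2=\log\chi(\gamma)\,[(0,\theta)]$;
\item the Bloch--Kato exponential $\exp(e_\alpha)$ spans the line in $H^1(\DD)$
orthogonal to $\Psi_1$.
\end{itemize}
We take $\theta$ to be dual to $e_\alpha$, in the sense that
\begin{equation}\label{eq:norm}
\langle\Psi_2,\exp(e_\alpha)\rangle=1 .
\end{equation}

\begin{rem}
Our $\theta$ is the generator $d_{\widetilde\delta}$ of \cite{BB}, where its
dependence on $e_\alpha$ is left implicit. A normalization is needed: replacing
$\theta$ by $c\theta$ multiplies the left side of Theorem A by $c^3$ and the right
side by $c^2$.
\end{rem}

\subsection{Deformations}
From now on $R$ is a finite local $E$-algebra with residue field $E$, whose
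maximal ideal satisfies $\mm^3=0$. In particular the product of two elements of
$\mm/\mm^2$ is a well-defined element of $\mm^2$.

For $a,s\in\mm$, let $\DD_{a,s}$ be the twist of $\DD\otimes_ER$ by the character
of $\QQ_p^\times$ given by
\[
p\mapsto(1-a)^{-1},\qquad u\mapsto\langle u\rangle^s\quad(u\in\ZZ_p^\times).
\]
Its Tate dual $\Dt_{a,s}$ is the twist of $\Dt\otimes_ER$ by the inverse
character. So $\boldsymbol\theta=\theta\otimes1\in C^0(\Dt_{a,s})$ satisfies
\begin{equation}\label{eq:dtheta}
d\boldsymbol\theta=\bigl(-a\,\boldsymbol\theta,\
(\chi(\gamma)^{-s}-1)\,\boldsymbol\theta\bigr).
\end{equation}

\begin{define}
A \emph{deformation} of $(V,\DD)$ over $R$ with parameters $(a,s)$ is a continuous
representation $W$ of $G_{\QQ,S}$, free over $R$, with $W/\mm W=V$, together with
an embedding of $\DD_{a,s}$ in $\Drig(W)$ which lifts $\DD\subset\Drig(V)$ and
whose image is an $\RR_R$-direct summand.
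\end{define}

The dual $W'=\mathrm{Hom}_R(W,R(1))$ also reduces to $V$. If $\DD'$ is the
orthogonal complement of $\DD_{a,s}$, the sequence
\[
0\to\DD'\to\Drig(W')\to\Dt_{a,s}\to0
\]
lifts the triangulation of $V$. We write $u\mapsto u^-$ for the projection.

\subsection{Selmer complexes}\label{ss:selmer}
We follow \cite{Nek,Pot,Ben21}. Let $K_p^\bullet(W)$ be the total complex of
$\varphi-1$ acting on
$C^\bullet(G_p,W\otimes\widetilde{\mathbb B}^\dagger_{\mathrm{rig}})$. It computes
$H^*(\QQ_p,W)$ and carries a cup product. Put
\[
K^\bullet(W)=K_p^\bullet(W)\oplus\bigoplus_{\ell\mid N}C^\bullet(G_\ell,W).
\]
There is a multiplicative restriction map
$\res:C^\bullet(G_{\QQ,S},W)\to K^\bullet(W)$. Inflation from $\Gamma$ to $G_p$
gives a quasi-isomorphism $i:C^\bullet(\Drig(W))\to K_p^\bullet(W)$
\cite[\S2]{Ben21}. The same formula defines $i$ functorially on submodules and
quotients of $\Drig(W)$, and it respects cup products in cohomology.

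Let $\ell\mid N$. By \cite{Car}, Frobenius acts on $V^{I_\ell}$ by $\pm\ell^{-1}$,
so $H^0(\QQ_\ell,V)=0$. By duality and the Euler characteristic formula,
$C^\bullet(G_\ell,V)$ is acyclic, and hence so is $C^\bullet(G_\ell,W)$. Therefore
\begin{equation}\label{eq:qis}
i:C^\bullet(\Drig(W))\to K^\bullet(W)\quad\text{is a quasi-isomorphism.}
\end{equation}
The unramified local conditions at these primes are also acyclic, so we omit them.
The Selmer complex is then
\begin{gather*}
S^n(W)=C^n(G_{\QQ,S},W)\oplus C^n(\DD_{a,s})\oplus K^{n-1}(W),\\
d(u,u^+,\mu)=(du,\ du^+,\ iu^+-\res u-d\mu).
\end{gather*}
All of this applies equally to $(W',\DD')$ and to $(V,\DD)$.

Put $\Ht(V)=H^1(S^\bullet(V))$. The middle component defines $y\mapsto y^+$. If
$z\in\Drig(V)^\Delta$ lifts $\theta$, then by definition
\[
q=[(0,dz,iz)].
\]
One has $\lambda_1(q)\neq0$, because $V$ is not crystalline, and there is an exact
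sequence
\[
0\to Eq\to\Ht(V)\to\Hf(\QQ,V)\to0
\]
(\cite[Lemma 2.1.8]{Ben11}, \cite[\S7.1]{Ben21}). These two facts are what make
the canonical lift $\xf$ well defined.

\subsection{$p$-adic height pairings}
Let $Z^n=C^n(G_{\QQ,S},R(1))\oplus K^{n-1}(R(1))$, with
$d(u,\mu)=(du,-\res u-d\mu)$. Class field theory gives a map
$\tr:H^3(Z^\bullet)\to R$ such that $\tr(0,\mu)=\sum_\ell\inv_\ell(\mu_\ell)$.
(The opposite sign for $\tr$ would give the same regulators.) Nekov\'a\v r's cup
product \cite[Proposition 1.3.2]{Nek} is the morphism of complexes
$S^\bullet(W)\otimes S^\bullet(W')\to Z^\bullet$ given by
\begin{equation}\label{eq:cup}
(u,u^+,\mu)\cup(v,v^+,\nu)=
\bigl(u\cup v,\ \mu\cup iv^++(-1)^{\deg u}\res u\cup\nu\bigr).
\end{equation}

\begin{define}
Let $y,y'\in\Ht(V)$ be represented by cocycles $\mathsf y,\mathsf y'$, and lift
$\mathsf y$ to a cochain $\mathsf Y\in S^1(W/\mm^2W)$. Then
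$d\mathsf Y\in S^2(V)\otimes\mm/\mm^2$ represents the Bockstein image of $y$. The
\emph{height pairing} attached to $W$ is
\[
h_W(y,y')=\tr(d\mathsf Y\cup\mathsf y')\in\mm/\mm^2 .
\]
\end{define}

\section{Perrin-Riou's logarithm in two variables}

\subsection{Definition and interpolation}\label{ss:PR}
The module $\DD_{a,0}$ is crystalline. Its crystalline module is free on
$\mathbf e_\alpha=e_\alpha\otimes1$, and $\varphi$ acts on it by
$\boldsymbol\alpha=p^{-1}(1-a)^{-1}$.

We recall Perrin-Riou's exponential \cite{PR} in Berger's form \cite{Ber}. Let
$\pi$ be the variable of the Robba ring, $t=\log(1+\pi)$ and $\partial=d/dt$.
There is a unique $\Delta$-invariant power series $F$ over $R$, convergent on the
open unit disc, such that
\[
(1-\boldsymbol\alpha\varphi)F=\frac1{p-1}\sum_{\sigma\in\Delta}\sigma(1+\pi).
\]
Indeed, the only obstruction to existence or uniqueness comes from the monomials
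$t^j$ for which $1-\boldsymbol\alpha p^j$ is not a unit. This means $j=1$, and
$\Delta$-invariant series have no term in $t^1$ since $p$ is odd. The
\emph{Perrin-Riou class} is
\[
t^m\partial^m(F)\,\mathbf e_\alpha\in\DD_{a,0}^{\Delta,\psi=1}=H^1_\Iw(\DD_{a,0}),
\]
multiplied by a constant in $\QQ_p^\times$ that is independent of $R$ and $a$. As
in \cite{BB}, the constant is the one for which \eqref{eq:interp} below holds.
Specializing at the character $\cy^s$ gives $\mathfrak e_{a,s}\in H^1(\DD_{a,s})$.
\emph{Perrin-Riou's logarithm} is the $R$-linear map
\[
\Log:H^1(\Dt_{a,s})\to R,\qquad\Log(u)=\langle u,\mathfrak e_{a,s}\rangle .
\]

We use only two properties of $\mathfrak e_{a,s}$. First, it commutes with
homomorphisms $R\to R'$, as the construction shows. Second, it satisfies the
interpolation formula at the trivial character:
\begin{equation}\label{eq:interp}
\mathfrak e_{a,0}
=(m-1)!\,\frac{1-p^{-1}\boldsymbol\alpha^{-1}}{1-\boldsymbol\alpha}
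\exp(\mathbf e_\alpha)
=\frac{(m-1)!\;a}{1-\boldsymbol\alpha}\exp(\mathbf e_\alpha).
\end{equation}
This is \cite[Theorem II.10]{Ber} for Galois representations and
\cite[Theorem 3.10 and \S3.5]{Nak14} for $(\varphi,\Gamma)$-modules. We apply the
latter to $\DD_{a,0}$ viewed over $\RR_{\QQ_p}$.

\subsection{The leading term}
Let $\xi\in C^1(\Dt_{a,s})$ be a cocycle which is zero modulo $\mm$. Modulo
$\mm^2$ it is a cocycle in $C^1(\Dt)\otimes\mm/\mm^2$. We call the class of this
cocycle the \emph{leading term} of $\xi$, and write it as
\[
\xi_1\Psi_1+\xi_2\Psi_2,\qquad\xi_1,\xi_2\in\mm/\mm^2 .
\]
By \eqref{eq:dtheta}, the leading term of $d\boldsymbol\theta$ is
$a\Psi_1-s\Psi_2$.

\begin{prop}\label{prop:log}
For every such cocycle, $c_k\Log([\xi])=s\,\xi_1+a\,\xi_2$.
\end{prop}

\begin{proof}
Since $H^2(\Dt)=0$, d\'evissage gives $H^2(\mm\Dt_{a,s})=0$. So $\Psi_1,\Psi_2$
lift to classes $\bPsi_1,\bPsi_2\in H^1(\Dt_{a,s})$. For any such lifts,
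\begin{equation}\label{eq:expand}
[\xi]=b_1\bPsi_1+b_2\bPsi_2\qquad\text{for some $b_j\in\mm$ lifting $\xi_j$.}
\end{equation}
To see this, start with arbitrary lifts $b_j$. The difference of the two sides,
formed in $H^1(\mm\Dt_{a,s})$, vanishes in $H^1(\Dt)\otimes\mm/\mm^2$. So it comes
from $H^1(\mm^2\Dt_{a,s})=H^1(\Dt)\otimes\mm^2$, and we remove it by changing the
$b_j$ by elements of $\mm^2$.

It is now enough to find lifts for which $L_j=\Log(\bPsi_j)$ satisfy
\begin{equation}\label{eq:values}
c_kL_1\equiv s,\qquad c_kL_2\equiv a\pmod{\mm^2}.
\end{equation}
By base change we may assume that $R=E[a,s]/(a,s)^3$, with $a$ and $s$ independent
variables. Apply \eqref{eq:expand} to the coboundary $d\boldsymbol\theta$ and take
$\Log$. We get
\[
b_1L_1+b_2L_2=0,\qquad\text{with } b_1\equiv a,\quad b_2\equiv-s\pmod{\mm^2}.
\]
The terms of degree one show that $L_1,L_2\in\mm$. The terms of degree two then
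give $aL_1=sL_2$. Hence $L_1\equiv cs$ and $L_2\equiv ca$ modulo $\mm^2$, for some
$c\in E$.

To find $c$, set $s=0$. By \eqref{eq:interp} and \eqref{eq:norm},
\[
L_2\equiv\frac{(m-1)!\;a}{1-1/p}\,\langle\Psi_2,\exp(e_\alpha)\rangle
=\frac a{c_k}\pmod{(s,a^2)}.
\]
So $c=1/c_k$, which proves \eqref{eq:values}.
\end{proof}

\section{A $p$-adic Beilinson formula for deformations}

Fix a deformation $W$ of $(V,\DD)$ over $R$, with parameters $(a,s)$.

\subsection{The Rubin-style formula}

\begin{define}
An \emph{admissible triple} $\mathbf X=(X,X_p,\nu)$ consists of cocycles
$X\in C^1(G_{\QQ,S},W')$ and $X_p\in C^1(\Drig(W'))$ and an element
$\nu\in K^0(W')$, such that
\[
iX_p=\res X+d\nu\qquad\text{and}\qquad X_p^-\equiv0\pmod\mm .
\]
Its reduction modulo $\mm$ is a cocycle of $S^1(V)$, whose class we denote by
$\overline{\mathbf X}\in\Ht(V)$. We write
$\dot{\mathbf X}\in H^1(\Dt)\otimes\mm/\mm^2$ for the leading term of $X_p^-$.
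\end{define}

For example, let $\mathbf z\in\Drig(W')^\Delta$ lift $\boldsymbol\theta$. Then
$\mathbf Q=(0,d\mathbf z,i\mathbf z)$ is admissible, and
\begin{equation}\label{eq:Q}
\overline{\mathbf Q}=q,\qquad\dot{\mathbf Q}=a\Psi_1-s\Psi_2 .
\end{equation}

\begin{prop}\label{prop:rubin}
For every admissible triple $\mathbf X$ and every $y\in\Ht(V)$,
\[
h_W(y,\overline{\mathbf X})=-\langle\dot{\mathbf X},y^+\rangle .
\]
\end{prop}

\begin{proof}
We may assume that $\mm^2=0$. Since $X_p^-\equiv0$ modulo $\mm$, we can write
\begin{equation}\label{eq:split}
X_p=X^++\Xi,\qquad X^+\in C^1(\DD'),\quad\Xi\in C^1(\Drig(V))\otimes\mm .
\end{equation}
Then $\Xi^-$ is a cocycle representing $\dot{\mathbf X}$. The cochain
$\mathsf X=(X,X^+,\nu)\in S^1(W')$ lifts a representative of
$\overline{\mathbf X}$, and $d\mathsf X=(0,-d\Xi,-i\Xi)$.

Represent $y$ by $\mathsf y=(u,u^+,\mu)$, so that $\res u=iu^+-d\mu$, and lift it
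to $\mathsf Y\in S^1(W)$. The Leibniz rule
$d(\mathsf Y\cup\mathsf X)=d\mathsf Y\cup\mathsf X-\mathsf Y\cup d\mathsf X$ gives
\[
h_W(y,\overline{\mathbf X})=\tr(d\mathsf Y\cup\mathsf X)
=\tr(\mathsf Y\cup d\mathsf X)=\tr(\mathsf y\cup d\mathsf X).
\]
By \eqref{eq:cup},
\[
\mathsf y\cup d\mathsf X=\bigl(0,\ -\mu\cup d\,i\Xi+\res u\cup i\Xi\bigr)
=\bigl(0,\ iu^+\cup i\Xi-d(\mu\cup i\Xi)\bigr).
\]
Since $\DD$ is orthogonal to itself, $iu^+\cup i\Xi=iu^+\cup i\Xi^-$. The trace is
therefore $\inv_p(y^+\cup\dot{\mathbf X})$. This equals
$-\langle\dot{\mathbf X},y^+\rangle$, because classes of degree one anticommute.
\end{proof}

\subsection{Factorization of the regulator}
For $[X]\in H^1(G_{\QQ,S},W')$, put
\[
L_W(X)=\Log\bigl(\res_p([X])^-\bigr)\in R .
\]

\begin{thm}\label{thm:main}
Suppose that $[X]\in H^1(G_{\QQ,S},W')$ reduces to $x\in\Hf(\QQ,V)$.

\textup{i)} We have $L_W(X)\in\mm^2$ and $\Omega(x)\,L_W(X)=\Reg_{h_W}(x)$.

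\textup{ii)} If the alternating form on $V$ lifts to a Galois-equivariant
alternating form $W\times W\to R(1)$, then
$c_k\,\lambda_1(q)\,L_W(X)=\lambda_2(\xf)\,s^2$.
\end{thm}

\begin{proof}
i) By \eqref{eq:qis} for $W'$, there are a cocycle $X_p$ and an element $\nu$ with
$iX_p=\res X+d\nu$. Since $x$ lifts to $\Ht(V)$, its image in $H^1(\Dt)$ is zero.
So $X_p^-\equiv db^-$ modulo $\mm$ for some $b\in\Drig(W')^\Delta$. Subtracting
$(0,db,ib)$ from $(X,X_p,\nu)$ gives an admissible triple whose reduction lifts
$x$. Adding a multiple of $\mathbf Q$, we obtain an admissible triple $\mathbf X$
with first entry $X$ and with $\overline{\mathbf X}=\xf$.

Write $\dot{\mathbf X}=\xi_1\Psi_1+\xi_2\Psi_2$. Proposition~\ref{prop:log} gives
\begin{equation}\label{eq:L}
c_kL_W(X)=s\,\xi_1+a\,\xi_2 .
\end{equation}
Proposition~\ref{prop:rubin} for $\mathbf Q$ and $\mathbf X$, together with
\eqref{eq:Q} and $\lambda_1(\xf)=0$, gives
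\begin{equation}\label{eq:matrix}
\begin{pmatrix}h_W(q,q)&h_W(q,\xf)\\ h_W(\xf,q)&h_W(\xf,\xf)\end{pmatrix}
=-\begin{pmatrix}\lambda_1(q)&\lambda_2(q)\\0&\lambda_2(\xf)\end{pmatrix}
\begin{pmatrix}a&\xi_1\\-s&\xi_2\end{pmatrix}.
\end{equation}
Taking determinants proves i).

ii) We use the cup product argument by which the $\mathcal L$-invariant is computed
in \cite{GS,Col10}. Work modulo $\mm^2$, and take cup products with respect to the
alternating form on $W'\cong W$. The rank one module $\DD'$ is isotropic.
Decompose the middle entries of $\mathbf X$ and $\mathbf Q$ as in
\eqref{eq:split}, say $X_p=X^++\Xi$ and $d\mathbf z=Q^++\Pi$. Then
\[
X_p\cup d\mathbf z=\Xi\cup Q^++X^+\cup\Pi ,
\]
and the left side is a coboundary. An alternating form induces a symmetric cup
product on $H^1$. Applying $\inv_p$ therefore gives
$\langle\dot{\mathbf X},q^+\rangle+\langle\dot{\mathbf Q},\xf^+\rangle=0$. The same
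argument with $\mathbf Q$ in place of $\mathbf X$ gives
$\langle\dot{\mathbf Q},q^+\rangle=0$. In coordinates, these two identities in
$\mm/\mm^2$ read
\[
\xi_1\lambda_1(q)+\xi_2\lambda_2(q)=s\,\lambda_2(\xf),\qquad
a\,\lambda_1(q)=s\,\lambda_2(q).
\]
By \eqref{eq:L}, it follows that
\[
c_k\lambda_1(q)L_W(X)=s\bigl(\xi_1\lambda_1(q)+\xi_2\lambda_2(q)\bigr)
=\lambda_2(\xf)\,s^2 .\qedhere
\]
\end{proof}

\section{Main results}

It remains to choose the deformation $W$. We recall that the value of the Iwasawa
pairing at the character $\cy^s$ is the Tate pairing of the two classes
specialized to the twists by $\cy^{-s}$ and $\cy^s$ respectively.

\subsection{The cyclotomic $p$-adic $L$-function}
For $z\in H^1_\Iw(G_{\QQ,S},V)$, let $L_p(z,s)$ be the value at $\cy^s$ of the
Iwasawa pairing of $\res_p(z)$ with the Perrin-Riou class of $\DD$. Kato's
reciprocity law (\cite[Theorem 12.5 and \S16]{Kato}, in the normalization of
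\cite[\S4.3]{Ben14} and \cite{BB}) provides a class $z^\BK_\Iw$ lifting $z^\BK$
such that
\begin{equation}\label{eq:kato}
L_p(z^\BK_\Iw,s)=[e_\alpha,b_f^*]\;L_{p,\alpha}(f,\omega^{k/2},k/2+s).
\end{equation}
It also shows that $z^\BK\in\Hf(\QQ,V)$ when $L(f,k/2)=0$.

\begin{proof}[Proof of Theorem A]
Take $R=E[s]/(s^3)$ and $W=V\otimes_ER(\cy^s)$, with parameters $(0,s)$. By the
definition of the cyclotomic height, $h_W=-s\,\mathfrak h_p$; the sign is a
convention and does not affect the determinant. Let $X$ be the specialization of
$z^\BK_\Iw$ to $W'=V\otimes_ER(\cy^{-s})$. Then $L_W(X)$ is $L_p(z^\BK_\Iw,s)$
modulo $s^3$. Theorem~\ref{thm:main}(i) and \eqref{eq:kato} give
\[
\Omega(z^\BK)\,[e_\alpha,b_f^*]\;L_{p,\alpha}(f,\omega^{k/2},k/2+s)\equiv
\Reg_{\mathfrak h_p}(z^\BK)\,s^2\pmod{s^3}.
\]
Now compare the coefficients of $s^2$.
\end{proof}

\subsection{$p$-adic families of modular forms}
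We recall the objects in the statement of Theorem B. Let
$\mathbf f=\sum\mathbf a_nq^n$ be the Coleman family through $f$ over a small disc
around $k$, with ring of functions $A$. Let $V_{\mathbf f}$ be its Galois
representation twisted by $\chi^m$, so that its fibre at $\kappa=k$ is $V$. It
carries an alternating form lifting that of $V$, which identifies
\[
V_{\mathbf f}^*(1)=V_{\mathbf f}(\cy^{\kappa-k}).
\]
The submodule $\DD$ extends to a rank one submodule $\DD_{\mathbf f}$ of
$\Drig(V_{\mathbf f})$, a direct summand over $\RR_A$, whose character sends $p$
to $\mathbf a_p$ and $u\in\ZZ_p^\times$ to $u^m$ \cite{Kis,Liu15}.

In the coordinates $(\kappa,s)$ of \cite{BB}, the representation
$\overline V_{\mathbf f}$ is $V_{\mathbf f}(\cy^s)$. The pairing
$\mathbb H_{\mathbf f}$, written $\mathcal A(\mathbb H_{\mathbf f})$ there, is
defined by the Bockstein map of its reduction modulo $\mathfrak I^2$. By twisting,
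$\mathfrak X$ is an Iwasawa class for $V_{\mathbf f}^*(1)$. The function
$L_p(\mathfrak X,\kappa,s)$ is the value at $\cy^s$ of the Iwasawa pairing of
$\res_p(\mathfrak X)$ with the Perrin-Riou class of $\DD_{\mathbf f}$. That class
is defined over $A$ by the formula of \S\ref{ss:PR}.

\begin{proof}[Proof of Theorems B and C]
Take $R=E[[\kappa-k,s]]/\mathfrak I^3$ and $W=V_{\mathbf f}\otimes_AR(\cy^s)$. This
is a deformation with parameters $(a,s)$, where $a=1-p^{m-1}/\mathbf a_p$. Let $X$
be the specialization of $\mathfrak X$ to
$W'=V_{\mathbf f}\otimes_AR(\cy^{\kappa-k-s})$. By the definitions just recalled,
$h_W=\mathbb H_{\mathbf f}$, and $L_W(X)$ is $L_p(\mathfrak X,\kappa,s)$ modulo
$\mathfrak I^3$. So Theorem B is Theorem~\ref{thm:main}(i).

Over the quotient of $R$ in which $s=(\kappa-k)/2$, the alternating form on $W$
takes values in $R(1)$. So Theorem C is Theorem~\ref{thm:main}(ii).
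\end{proof}

\subsection{Perrin-Riou's conjecture}
Assume that $L(f,s)$ vanishes to odd order at $k/2$. Let $L_p(\mathbf f,\kappa,s)$
be the Mazur--Kitagawa $p$-adic $L$-function. We follow \cite[\S7]{BB} and use the
same two external results, in the form recalled there.

\begin{itemize}
\item[(a)] \cite[Theorem 6.1]{Sev}. The second derivative of
$L_p(\mathbf f,\kappa,\kappa/2)$ at $\kappa=k$ is a non-zero multiple of
$\mathrm{AJ}_f^{\,2}$.
\item[(b)] \cite[Theorem A]{BB2}. There are a class
$\mathfrak Z\in H^1(G_{\QQ,S},\overline V_{\mathbf f})$ and a product
$\mathcal E(\kappa,s)$ of Euler factors at the primes dividing $N$, with
$\mathcal E(k,0)\neq0$, which have the following properties. In weight $k$, the
class $\mathfrak Z$ is $z^\BK_\Iw$ multiplied by these Euler factors. At the
classical weights $\kappa$ of the family, the functions
\[
\mathcal F(\kappa,s)=L_p(\mathfrak Z,\kappa,s),\qquad
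\mathcal G(\kappa,s)=\mathcal E(\kappa,s)\,L_p(\mathbf f,\kappa,k/2+s)
\]
are proportional as functions of $s\in p\ZZ_p$. Each is a constant times
$\mathcal E$ times the $p$-adic $L$-function of $\mathbf f_\kappa$.
\end{itemize}

\begin{proof}[Proof of Corollary D]
The $p$-adic $L$-function of $f$ is not identically zero \cite{Roh}. By
\eqref{eq:kato} and (b), we can choose $s_0\in p\ZZ_p$ with
$\mathcal F(k,s_0)\neq0$. The identity
\[
\mathcal F(\kappa,s_0)\,\mathcal G(\kappa,s)
=\mathcal G(\kappa,s_0)\,\mathcal F(\kappa,s)
\]
holds at the classical weights, and hence for all $\kappa$. So $\mathcal F$
divides $\mathcal G$ in $E[[\kappa-k,s]]$.

The class $\mathfrak Z$ specializes to $x=\mathcal E(k,0)\,z^\BK$. Suppose that
$\res_p(z^\BK)=0$. Then $\xf^+$ lies in the kernel $Eq^+$ of
$H^1(\DD)\to H^1(\QQ_p,V)$. Since $\lambda_1(\xf)=0$ and $\lambda_1(q)\neq0$, we
get $\xf^+=0$. By Theorem C, $\mathcal F(\kappa,(\kappa-k)/2)$ vanishes to order at
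least three at $\kappa=k$. The same then holds for
$\mathcal G(\kappa,(\kappa-k)/2)$, and hence for $L_p(\mathbf f,\kappa,\kappa/2)$.
By (a), $\mathrm{AJ}_f=0$.
\end{proof}

\begin{thebibliography}{Nak17}
\small

\bibitem[BB]{BB} D. Benois and K. B\"uy\"ukboduk, \emph{On the exceptional zeros
of $p$-non-ordinary $p$-adic $L$-functions and a conjecture of Perrin-Riou},
arXiv:1510.01915.

\bibitem[BB2]{BB2} D. Benois and K. B\"uy\"ukboduk, \emph{Interpolation of
Beilinson--Kato elements and $p$-adic $L$-functions}, Ann. Math. Qu\'ebec 46
(2022); arXiv:2008.12536.

\bibitem[Ben11]{Ben11} D. Benois, \emph{A generalization of Greenberg's
$\mathcal L$-invariant}, Amer. J. Math. 133 (2011).

\bibitem[Ben14]{Ben14} D. Benois, \emph{Trivial zeros of $p$-adic $L$-functions at
near central points}, J. Inst. Math. Jussieu 13 (2014); arXiv:1107.1084.

\bibitem[Ben21]{Ben21} D. Benois, \emph{$p$-adic heights and $p$-adic Hodge
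theory}, M\'em. Soc. Math. Fr. 167 (2021); arXiv:1412.7305.

\bibitem[Ber]{Ber} L. Berger, \emph{Bloch and Kato's exponential map: three
explicit formulas}, Doc. Math., Extra Vol. Kato (2003).

\bibitem[BKS]{BKS} D. Burns, M. Kurihara and T. Sano, \emph{On derivatives of
Kato's Euler system for elliptic curves}, J. Math. Soc. Japan 76 (2024).

\bibitem[B\"uy]{Buy} K. B\"uy\"ukboduk, \emph{On Nekov\'a\v r's heights,
exceptional zeros and a conjecture of Mazur--Tate--Teitelbaum}, arXiv:1405.2643.

\bibitem[Car]{Car} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. 19
(1986).

\bibitem[Col08]{Col08} P. Colmez, \emph{Repr\'esentations triangulines de
dimension $2$}, Ast\'erisque 319 (2008).

\bibitem[Col10]{Col10} P. Colmez, \emph{Invariants $\mathcal L$ et d\'eriv\'ees de
valeurs propres de Frobenius}, Ast\'erisque 330 (2010).

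\bibitem[GS]{GS} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions and
$p$-adic periods of modular forms}, Invent. Math. 111 (1993).

\bibitem[Kat]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta
functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Kis]{Kis} M. Kisin, \emph{Overconvergent modular forms and the
Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem[Kob]{Kob} S. Kobayashi, \emph{An elementary proof of the
Mazur--Tate--Teitelbaum conjecture for elliptic curves}, Doc. Math., Extra Vol.
Coates (2006).

\bibitem[Liu08]{Liu08} R. Liu, \emph{Cohomology and duality for
$(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).

\bibitem[Liu15]{Liu15} R. Liu, \emph{Triangulation of refined families}, Comment.
Math. Helv. 90 (2015).

\bibitem[Nak14]{Nak14} K. Nakamura, \emph{Iwasawa theory of de Rham
$(\varphi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13 (2014);
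arXiv:1201.6475.

\bibitem[Nak17]{Nak17} K. Nakamura, \emph{A generalization of Kato's local
$\varepsilon$-conjecture to $(\varphi,\Gamma)$-modules over the Robba ring},
Algebra Number Theory 11 (2017); arXiv:1305.0880.

\bibitem[Nek]{Nek} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310
(2006).

\bibitem[PR]{PR} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa des repr\'esentations
$p$-adiques sur un corps local}, Invent. Math. 115 (1994).

\bibitem[Pot]{Pot} J. Pottharst, \emph{Analytic families of finite-slope Selmer
groups}, Algebra Number Theory 7 (2013).

\bibitem[Roh]{Roh} D. Rohrlich, \emph{$L$-functions and division towers}, Math.
Ann. 281 (1988).

\bibitem[Rub]{Rub} K. Rubin, \emph{Abelian varieties, $p$-adic heights and
derivatives}, in Algebra and Number Theory (Essen, 1992), de Gruyter, 1994.

\bibitem[San]{Sano} T. Sano, \emph{Derived Bockstein regulators and anticyclotomic
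$p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem[Sev]{Sev} M. A. Seveso, \emph{$p$-adic $L$-functions and the rationality
of Darmon cycles}, Canad. J. Math. 64 (2012).

\bibitem[Ven]{Ven} R. Venerucci, \emph{Exceptional zero formulae and a conjecture
of Perrin-Riou}, Invent. Math. 203 (2016); arXiv:1407.1913.

\end{thebibliography}

\end{document}
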